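\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\UNIF}{UNIF}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\sn}{^{(n)}}

\title{Large deviations for spectral measures with arbitrary potentials\\ and the Hua-Pickrell sum rule in its full range}
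\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamboa, Nagel and Rouault proved a large deviation principle for the spectral measure of a unitary invariant ensemble, assuming continuity of the potential, a one-cut equilibrium measure and a control condition. We remove all three assumptions. The principle holds for every Borel potential of finite minimal energy and for all bounded inverse temperatures $\beta_n$ with $n\beta_n\to\infty$. Examples show that finiteness and boundedness cannot be dropped. For log-gases on the circle with completely arbitrary weights, we give a necessary and sufficient condition for a large deviation principle, and we show that it always holds along subsequences. We then extend the Hua-Pickrell sum rule from $d\ge0$ to all complex $d$ with $\Re d>-1/2$, which covers every constant deformed Verblunsky coefficient. The large deviation principles and the sum rule are also proved for matrix measures.
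\end{abstract}

\section{Introduction}

A sum rule computes one nonnegative functional of a measure in two ways: from the measure itself, and from the recursion coefficients of its orthogonal polynomials. The oldest example is the Szeg\H o-Verblunsky identity on the unit circle $\T$,
\[
\K(\UNIF|\mu)=-\sum_{k\ge0}\log(1-|\alpha_k|^2).
\]
Here $\K$ is the relative entropy, $\UNIF$ is the uniform law, and the $\alpha_k$ are the Verblunsky coefficients of $\mu$. Killip and Simon \cite{KS} found a counterpart on the real line, in which each point of the support outside $[-2,2]$, called an outlier, has an additional cost.

Gamboa, Nagel and Rouault explained these identities by random matrices \cite{GR,GNR16}; see also \cite{BSZ}. The spectral measure of a random matrix satisfies a large deviation principle (LDP), and the two sides of the sum rule are two formulas for its rate function. In \cite{GNR} they consider unitary $n\times n$ matrices with density proportional to $e^{-n\tr\V(U)}$. Their Theorem 4.2 gives an LDP with speed $n$ whose rate function can be written
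\begin{equation}\label{rate}
\mathcal I_\V(\mu)=\K(\mu_\V|\mu)+\sum_{z\in\supp\mu}\F_\V(z).
\end{equation}
The measure $\mu_\V$ is the equilibrium measure, and $\F_\V\ge0$ is the effective potential, which vanishes on $\supp\mu_\V$. They make three assumptions, the last two only when $\supp\mu_\V\ne\T$:
\begin{itemize}
\item[(T1)] $\V$ is continuous on $\T\setminus\{1\}$, and $\V(1)=\liminf_{z\to1}\V(z)>-\infty$;
\item[(T2)] $\supp\mu_\V$ is a single arc, which avoids the point $1$;
\item[(T3)] $\F_\V>0$ outside $\supp\mu_\V$ (the control condition).
\end{itemize}
From this they derive a sum rule for the Hua-Pickrell equilibrium measure $\HP_d$ with $d\ge0$ \cite[Theorem 5.1]{GNR}, and they extend both results to matrix measures. Later they allowed finitely many cuts, on the line \cite{GNR22} and on the circle \cite{GNR25}, still with continuity and control assumptions. Polynomial potentials with full support are treated in \cite{BSZ2}, and relations between the classical sum rules in \cite{GNR23}. When the control condition fails, even the typical behaviour of outliers is delicate \cite{FGSW}.

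This paper has three main results.
\begin{enumerate}
\item The LDP with rate \eqref{rate} holds for every Borel potential whose minimal energy is finite (Theorem \ref{borel}). The potential may be discontinuous everywhere and unbounded in both directions. Nothing is assumed about $\mu_\V$ or $\F_\V$. The circle may be replaced by a compact subset of the plane, and the inverse temperature may be any bounded sequence with $n\beta_n\to\infty$.
\item For an arbitrary sequence of log-gases on $\T$ with $n\beta_n\to\infty$, we determine exactly when the spectral measure satisfies an LDP (Theorem \ref{iff}). The rate is always a reversed relative entropy plus a function of the support.
\item The Hua-Pickrell sum rule holds for all complex $d$ with $\Re d>-1/2$ (Theorem \ref{sumrule}), and this range is maximal. The possibility of a complex $d$ with $\Re d\ge0$ is mentioned in \cite{GNR} but not carried out. For purely imaginary $d\neq0$ the support has a hard edge at $1$, so (T2) fails. For $\Re d<0$ the ensemble does not exist in large dimension, and the reference measure has an atom.
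\end{enumerate}
We do not claim a formula for \eqref{rate} in terms of coefficients for a general potential.

Several of our tools are classical. The passage from gamma variables to the reversed entropy is that of \cite{LS,GR,GNR16,GNR19}. Outliers are handled through ratios of partition functions, as in \cite[Section 2.6.2]{AGZ}. Equilibrium problems that ignore null sets occur in the theory of minimal carriers \cite{StT} and in \cite{Berman}. To deal with rough potentials we use Onsager's smearing of charges \cite{Onsager}, with a radius depending on the point. To avoid the control condition we obtain the ratios of partition functions from Jensen's inequality, without locating the extreme particles. Theorem \ref{iff} rests on a concentration inequality that is uniform in the weight. For $\beta=2$, bounds of that kind are due to Breuer and Duits \cite{BD}.

Section \ref{tools} describes the models and the equilibrium problem. The LDPs are stated in Section \ref{ldp}, the sum rule in Section \ref{sums}, and their matrix versions in Section \ref{matrix}. Section \ref{proofs} contains the proofs.

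\section{Notations, assumptions and tools}\label{tools}

\subsection{Log-gases and their spectral measures}

Let $K\subset\mathbb C$ be compact; the main case is $K=\T$. The set $\mathcal M_1(K)$ of probability measures carries the weak topology, and $B(z,r)$ denotes an open disc. If $h\nu$ is the absolutely continuous part of $\mu$ with respect to $\nu$, we put $\K(\nu|\mu)=-\int\log h\,d\nu$. A sum of nonnegative terms over an arbitrary set is the supremum of its finite subsums. For large deviations we follow \cite{DZ}.

The inverse temperature $\beta=\beta_n>0$ may depend on $n$. The speed is
\[
a=a_n=n\beta_n/2,\qquad\text{and we always assume that } a_n\to\infty .
\]
Let $\tau_n$ be a finite measure on $K$ with at least $n$ points in its support. The \emph{log-gas with weight $\tau_n$} is the random vector $(z_1,\dots,z_n)$ with law proportional to
\[
|\Delta(z)|^\beta\prod_{i=1}^n\tau_n(dz_i),\qquad \Delta(z)=\prod_{i<j}(z_i-z_j).
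\]
Let $(w_1,\dots,w_n)$ be an independent Dirichlet vector with all parameters $\beta/2$. The spectral measure and the empirical measure are
\[
\mu\sn=\sum_{i=1}^nw_i\delta_{z_i},\qquad L_n=\frac1n\sum_{i=1}^n\delta_{z_i}.
\]
For $\beta=2$ and $\tau_n=e^{-n\V}\UNIF$, this is the model of \cite{GNR}.

\subsection{Assumptions on the potentials}

Fix $\tau\in\mathcal M_1(K)$ such that, for some $C,b>0$,
\begin{equation}\label{frostman}
\tau(B(z,r))\le Cr^b\qquad(z\in\mathbb C,\ r>0).
\end{equation}
Examples are $\UNIF$, normalized length on an interval, normalized area on a disc, and the Cantor measure. Let $\V:K\to(-\infty,\infty]$ be a Borel function, and write
\[
U^\nu(z)=-\int\log|z-\zeta|\,d\nu(\zeta),\qquad
\mathcal E(\nu)=\int U^\nu d\nu,\qquad
\mathcal E_\V(\nu)=\mathcal E(\nu)+\int\V\,d\nu .
\]
The gas with weight $e^{-a\V}\tau$ does not see $\tau$-null sets. We therefore minimize over the set $\mathcal A$ of probability measures $\nu$ that have a bounded density with respect to $\tau$ and satisfy $\int|\V|\,d\nu<\infty$. Our only assumption on $\V$ is
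\begin{equation}\label{finite}
e_\V:=\inf_{\nu\in\mathcal A}\mathcal E_\V(\nu)\quad\text{is finite.}
\end{equation}
It holds, for instance, whenever $\V$ is bounded below and $\tau(\V<\infty)>0$. We call $\V$ \emph{regular} if in addition it is lower semicontinuous and $e_\V=\min_{\mathcal M_1(K)}\mathcal E_\V$.

\begin{prop}\label{equil}
Assume \eqref{frostman} and \eqref{finite}. All minimizing sequences in \eqref{finite} converge weakly to the same measure $\mu_\V$, which has finite energy. Put
\[
c_\V=e_\V+\mathcal E(\mu_\V),\qquad \J_\V=\V+2U^{\mu_\V}-c_\V,\qquad
\F_\V(z)=\lim_{r\downarrow0}\essinf_{B(z,r)}\J_\V ,
\]
where the essential infimum refers to $\tau$. Then $\J_\V\ge0$ $\tau$-a.e., and $\F_\V=0$ on $\supp\mu_\V$.

If $\V$ is regular, $\mu_\V$ is the unique minimizer of $\mathcal E_\V$ on $\mathcal M_1(K)$. If $\tau=\UNIF$ and (T1) holds, then $\V$ is regular and $\F_\V=\J_\V$ outside $\supp\mu_\V$.
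\end{prop}

Under (T1), these definitions therefore agree with those of \cite{GNR}.

\section{LDP for spectral measures}\label{ldp}

\subsection{Borel potentials}

\begin{thm}\label{borel}
Assume \eqref{frostman} and \eqref{finite}, and let $\tau_n=e^{-a_n\V}\tau$. Suppose that $(\beta_n)$ is bounded or that $\V$ is regular. Then the log-gas is well defined, and $\mu\sn$ satisfies the LDP in $\mathcal M_1(K)$ with speed $a_n$ and good rate function
\[
\mathcal I_\V(\mu)=\K(\mu_\V|\mu)+\sum_{z\in\supp\mu}\F_\V(z).
\]
\end{thm}

\begin{rem}
Under (T1)--(T3) with $\beta=2$, this is \cite[Theorem 4.2]{GNR}, because the sum diverges if $\supp\mu$ accumulates outside $\supp\mu_\V$. In general, a measure of finite rate may have a continuous part outside $\supp\mu_\V$. For example, let $\nu\in\mathcal M_1(\T)$ have finite energy, and take $\tau=\UNIF$ and $\V=-2U^\nu$ a.e. The Poisson smoothings of $\nu$ form a minimizing sequence. Thus $\mu_\V=\nu$ and $\F_\V\equiv0$, and the rate is $\K(\nu|\cdot)$ whatever the support of $\nu$.
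\end{rem}

\begin{rem}
For fixed $\beta>1$, the Cayley transform maps the gas with weight $e^{-aV(x)}dx$ on $\mathbb R$ to the gas on $\T$ with $\V=V-\log(1+x^2)$ and $\tau$ proportional to $|1-z|^{\beta-2}\UNIF$. This $\tau$ satisfies \eqref{frostman}. So the theorem also covers weakly confining Borel potentials on the line, with the LDP in $\mathcal M_1(\mathbb R\cup\{\infty\})$.
\end{rem}

\subsection{Arbitrary weights}

For a tuple $\lambda=(\lambda_1,\dots,\lambda_k)$ of points of $K$, let
\[
P_n(\lambda,r)=\PP\big(|z_j-\lambda_j|<r\text{ for }1\le j\le k\big).
\]
We say that \emph{the cost $\Phi(\lambda)\in[0,\infty]$ exists} if
\begin{equation}\label{cost}
\lim_{r\downarrow0}\liminf_n\frac1{a_n}\log P_n(\lambda,r)
=\lim_{r\downarrow0}\limsup_n\frac1{a_n}\log P_n(\lambda,r)=-\Phi(\lambda).
\end{equation}
The empty tuple has cost $0$. In the next theorem the weights may be singular or discrete, and they need not be related for different $n$.

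\begin{thm}\label{iff}
Consider any sequence of log-gases on $\T$ with $a_n\to\infty$. Then $\mu\sn$ satisfies an LDP with speed $a_n$ if and only if
\begin{enumerate}
\item the law of $z_1$ converges weakly to some $\mu_*$, and
\item $\Phi(\lambda)$ exists for every tuple of distinct points outside $\supp\mu_*$.
\end{enumerate}
The rate function is then
\[
\K(\mu_*|\mu)+\sup\big\{\Phi(\lambda):\lambda\text{ a tuple of distinct points of }\supp\mu\setminus\supp\mu_*\big\}.
\]
Every subsequence has a further subsequence along which both conditions hold.
\end{thm}

Thus an LDP can fail only through oscillation in $n$. The hypotheses of Theorem \ref{borel} on the energy and the temperature are needed, even for $\tau=\UNIF$.

\begin{prop}\label{sharp}
Let $K=\T$ and $\tau=\UNIF$.
\begin{enumerate}
\item There is a Borel function $\V\le0$ with $\int e^{-n\V}d\tau<\infty$ for all $n$ such that, for $\beta=2$, $\mu\sn$ satisfies no LDP with speed $n$.
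\item For every unbounded sequence $(\beta_n)$, there is a bounded Borel function $\V$ for which the conclusion of Theorem \ref{borel} is false.
\end{enumerate}
\end{prop}

\section{Sum rules from large deviations}\label{sums}

The deformed Verblunsky coefficients of Bourgade, Nikeghbali and Rouault \cite{BNR} are
\[
\gamma_k=\bar\alpha_k\prod_{j<k}\frac{1-\bar\gamma_j}{1-\gamma_j}.
\]
For $\Re d>-1/2$, and with principal logarithms, put
\[
\gamma_d=-\frac d{1+\bar d},\qquad
\ell_d(\gamma)=-\log(1-|\gamma|^2)-2\Re\big(\bar d\log(1-\gamma)\big),\qquad
H_d=\ell_d-\ell_d(\gamma_d).
\]
The map $d\mapsto\gamma_d$ is a bijection from this half-plane onto the open unit disc. For $0<\theta<2\pi$ let
\[
R_d(\theta)=\big((1+\Re d)\cos\tfrac\theta2+\Im d\,\sin\tfrac\theta2\big)^2-(1+2\Re d).
\]
The set $\{R_d<0\}$ is an interval $(\theta_-,\theta_+)$. The reference measure is
\begin{equation}\label{hp}
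\HP_d=\frac{\sqrt{-R_d(\theta)}}{2\pi\sin(\theta/2)}\,1_{(\theta_-,\theta_+)}(\theta)\,d\theta+\max(0,-2\Re d)\,\delta_1 ,
\end{equation}
where $\delta_1$ is the Dirac mass at $z=1$. For $0<\theta<2\pi$, set $\F_d(e^{i\theta})=0$ if $\theta_-\le\theta\le\theta_+$, and
\[
\F_d(e^{i\theta})=\int_\theta^{\theta_-}\frac{\sqrt{R_d(\varphi)}}{\sin(\varphi/2)}\,d\varphi\quad(\theta<\theta_-),\qquad
\F_d(e^{i\theta})=\int_{\theta_+}^\theta\frac{\sqrt{R_d(\varphi)}}{\sin(\varphi/2)}\,d\varphi\quad(\theta>\theta_+).
\]
Finally, $\F_d(1)=\infty$ if $\Re d>0$, and $\F_d(1)=0$ if $\Re d\le0$.

\begin{thm}\label{sumrule}
Let $\Re d>-1/2$. Then $\HP_d$ is the probability measure whose deformed coefficients all equal $\gamma_d$, and $H_d\ge0$ vanishes only at $\gamma_d$. For every $\mu\in\mathcal M_1(\T)$ with infinite support, the following identity holds in $[0,\infty]$:
\[
\K(\HP_d|\mu)+\sum_{z\in\supp\mu}\F_d(z)=\sum_{k\ge0}H_d(\gamma_k).
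\]
\end{thm}

For $\Re d\le-1/2$ the function $\ell_d$ has no minimum in the disc, by \eqref{chart} below. So the range cannot be enlarged. For $d\ge0$ we recover \cite[Theorem 5.1]{GNR}. (The integral displayed in \cite[Corollary 4.4]{GNR} has to be doubled to equal the effective potential, which behaves like $-2d\log\theta$ near $\theta=0$.)

\begin{cor}\label{gem}
Let $\mu$ have infinite support and Lebesgue density $w$. Then $\sum_k|\gamma_k-\gamma_d|^2<\infty$ if and only if
\begin{enumerate}
\item $\int_{\theta_-}^{\theta_+}\log w(\theta)\,\sqrt{-R_d(\theta)}\,(\sin\frac\theta2)^{-1}d\theta>-\infty$;
\item $\sum\operatorname{dist}(\theta,[\theta_-,\theta_+])^{3/2}<\infty$, summed over the $\theta\in(0,2\pi)$ with $e^{i\theta}\in\supp\mu$;
\item $\mu(\{1\})=0$ if $\Re d>0$, and $\mu(\{1\})>0$ if $\Re d<0$.
\end{enumerate}
\end{cor}

For $\Re d\ne0$, conditions 1 and 2 are those found by Damanik, Killip and Simon \cite{DKS} for square summable approach to the isospectral torus of an arc. Condition 3 selects one of two possible limits of $\gamma_k$. For purely imaginary $d\neq0$, the weight in condition 1 has exponent $1/2$ at one end of the arc and $-1/2$ at the other.

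\section{Matrix extensions}\label{matrix}

Fix $p\ge1$ and let $\1$ be the $p\times p$ identity matrix. Let $\Sigma$ be a measure on $K$ with values in the nonnegative $p\times p$ matrices. If $h\nu$ is its absolutely continuous part with respect to $\nu\in\mathcal M_1(K)$, put
\[
\K(\nu|\Sigma)=-\int\log\det h\,d\nu,\qquad \rk_\Sigma(z)=\lim_{r\downarrow0}\rank\Sigma(B(z,r)).
\]
At an isolated point of the support, $\rk_\Sigma$ is the rank of the atom. For $p=1$ it is the indicator of the support. Let $\mathcal M_{p,1}(K)$ be the set of those $\Sigma$ with $\Sigma(K)=\1$.

\subsection{LDP for matrix spectral measures}

Take $\beta=2$. Let $v_i\in\mathbb C^p$ consist of the first $p$ entries of the $i$-th column of a Haar unitary $n\times n$ matrix, independent of the gas. The matrix spectral measure is $\Sigma\sn=\sum_iv_iv_i^\dagger\delta_{z_i}$.

\begin{thm}\label{matrixldp}
Under the assumptions of Theorem \ref{borel}, $\Sigma\sn$ satisfies the LDP in $\mathcal M_{p,1}(K)$ with speed $n$ and good rate function
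\[
\K(\mu_\V|\Sigma)+\sum_{z\in\supp\Sigma}\rk_\Sigma(z)\F_\V(z).
\]
Theorem \ref{iff} holds for $\Sigma\sn$ if condition 2 is imposed on all tuples outside $\supp\mu_*$ in which no point occurs more than $p$ times. The rate function is
\begin{equation}\label{genrate}
\K(\mu_*|\Sigma)+\Phi(\Sigma),
\end{equation}
where $\Phi(\Sigma)$ is the supremum of $\Phi(\lambda)$ over the tuples outside $\supp\mu_*$ in which each point $z$ occurs at most $\rk_\Sigma(z)$ times.
\end{thm}

\subsection{The matrix sum rule}

We recall the Schur algorithm \cite{DPS}. A measure $\Sigma\in\mathcal M_{p,1}(\T)$ is \emph{nontrivial} if $\int P^\dagger d\Sigma\,P>0$ for every nonzero vector polynomial $P$. Its Schur function $f_0$ is defined by
\[
\int\frac{\zeta+z}{\zeta-z}\,d\Sigma(\zeta)=(\1+zf_0(z))(\1-zf_0(z))^{-1},\qquad |z|<1.
\]
Its Verblunsky coefficients are $\alpha_k=f_k(0)$, where $zf_{k+1}=T_{\alpha_k}(f_k)$ and
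\[
T_\alpha(f)=(\1-\alpha\alpha^\dagger)^{-1/2}(f-\alpha)(\1-\alpha^\dagger f)^{-1}(\1-\alpha^\dagger\alpha)^{1/2}.
\]
The deformed coefficients are $\gamma_k=u_k\alpha_k^\dagger$, with the unitary matrices $u_0=\1$ and $u_{k+1}=T_{\alpha_k}(u_k)$; see \cite[Sections 6.3 and 7.3.1]{GNR}. Nontrivial measures correspond bijectively to sequences $(\gamma_k)$ of strict contractions. The first $k$ coefficients and the first $k$ moments determine each other continuously. For a strict contraction $\gamma$, put
\[
\ell_d(\gamma)=-\log\det(\1-\gamma\gamma^\dagger)-2\Re\big(\bar d\tr\log(\1-\gamma)\big),\qquad H_d=\ell_d-\ell_d(\gamma_d\1).
\]

\begin{thm}\label{matrixsum}
For $\Re d>-1/2$ and every nontrivial $\Sigma\in\mathcal M_{p,1}(\T)$,
\begin{equation}\label{msum}
\K(\HP_d|\Sigma)+\sum_{z\in\supp\Sigma}\rk_\Sigma(z)\F_d(z)=\sum_{k\ge0}H_d(\gamma_k).
\end{equation}
Both sides are finite if and only if $\sum_k\|\gamma_k-\gamma_d\1\|^2<\infty$.
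\end{thm}

These two theorems extend \cite[Theorems 6.7 and 6.9]{GNR}, where the outliers have to be counted with their ranks.

\section{Proofs}\label{proofs}

We treat the scalar and the matrix statements together. Thus either $p=1$ and $\Sigma\sn=\mu\sn$, or $p>1$ and $a=n$.

\subsection{Proof of Proposition \ref{equil}}\label{pfequil}

A dilation of the plane adds a constant to the logarithmic kernel and leaves $\J_\V$ unchanged. We may therefore assume that $K\subset\{|z|\le1/4\}$. On $\{|z|\le1/2\}$, the kernel $g(z,\zeta)=-\log|z-\zeta|$ is nonnegative and strictly positive definite. Write $\langle\nu,\nu'\rangle=\iint g\,d\nu\,d\nu'$ and $\|\nu\|^2=\mathcal E(\nu)$. We use two classical facts \cite[Chapter I]{Landkof}, \cite{SaT}.
\begin{itemize}
\item[(P1)] The positive measures of finite energy on $K$ form a complete space for $\|\cdot\|$, and convergence in this norm implies weak convergence.
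\item[(P2)] A positive measure of finite energy is the increasing limit of restrictions of itself that have continuous potentials. By dominated convergence, the remainders tend to $0$ in norm.
\end{itemize}
By \eqref{frostman},
\begin{equation}\label{small}
\sup_\zeta\int\log^+\frac\ep{|z-\zeta|}\,d\tau(z)\le\frac Cb\,\ep^b .
\end{equation}
In particular, $U^\nu$ is continuous for $\nu\in\mathcal A$.

The set $\mathcal A$ is convex, so the parallelogram law gives
\[
\tfrac14\|\nu-\nu'\|^2\le\tfrac12\big(\mathcal E_\V(\nu)+\mathcal E_\V(\nu')\big)-e_\V\qquad(\nu,\nu'\in\mathcal A).
\]
By (P1), all minimizing sequences $(\nu_j)$ converge in norm to one probability measure $\mu_\V$. It follows that $\int\V\,d\nu_j\to e_\V-\|\mu_\V\|^2$ and $\int\J_\V\,d\nu_j\to0$. For $\nu\in\mathcal A$, test \eqref{finite} with $(1-\ep)\nu_j+\ep\nu$ and let $j\to\infty$:
\[
e_\V\le\|(1-\ep)\mu_\V+\ep\nu\|^2+(1-\ep)(e_\V-\|\mu_\V\|^2)+\ep\int\V\,d\nu .
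\]
Equality holds at $\ep=0$, and the derivative there is $\int\J_\V\,d\nu$. This integral is thus nonnegative for all $\nu\in\mathcal A$, so $\J_\V\ge0$ a.e. If an open disc $B$ meets $\supp\mu_\V$, then $\liminf\nu_j(B)>0$, which forces $\essinf_B\J_\V=0$.

If $\V$ is regular, $\mathcal E_\V$ is lower semicontinuous and strictly convex on $\mathcal M_1(K)$, so $\mu_\V$ is its unique minimizer.

Now assume (T1) and $\tau=\UNIF$. The minimizer over $\mathcal M_1(\T)$ has no atom. Restrict it to a large compact subset of $\T\setminus\{1\}$ and normalize; this changes $\mathcal E_\V$ arbitrarily little. Then average over small rotations. This gives an element of $\mathcal A$, does not increase $\mathcal E$, and changes $\int\V$ arbitrarily little. Hence $\V$ is regular. The last assertion follows from (T1) and the continuity of $U^{\mu_\V}$ outside the support. \qed

\subsection{From the particles to the spectral measure}

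\begin{prop}\label{transfer}
Let $(z_1,\dots,z_n)$ be any exchangeable vector in $K^n$, independent of the weights. Let $\mu_*\in\mathcal M_1(K)$ have support $S$. Assume that
\begin{itemize}
\item[(a)] $a^{-1}\log\PP(L_n\notin\U)\to-\infty$ for every neighbourhood $\U$ of $\mu_*$;
\item[(b)] $\Phi(\lambda)$ exists for each tuple in $K\setminus S$ in which no point occurs more than $p$ times.
\end{itemize}
Then $\Sigma\sn$ satisfies the LDP with speed $a$ and good rate function \eqref{genrate}. The same implication holds along any subsequence.
\end{prop}

\begin{proof}
\emph{Step 1: independent weights.} Let $G_1,\dots,G_n$ be i.i.d.\ and independent of the particles. For $p=1$, $aG_i$ has the gamma law with shape $\beta/2$. For $p>1$, $aG_i=\xi_i\xi_i^\dagger$ with $\xi_i$ a standard complex Gaussian vector. Put $\Pi_n=\sum_iG_i\delta_{z_i}$. Then $\Sigma\sn$ has the law of $\Pi_n(K)^{-1/2}\,\Pi_n\,\Pi_n(K)^{-1/2}$.

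For a continuous Hermitian function $\phi<\1$ on $K$,
\begin{equation}\label{laplace}
\E\Big[e^{a\int\tr(\phi\,d\Pi_n)}\,\Big|\,z\Big]=e^{-a\int\log\det(\1-\phi)\,dL_n}.
\end{equation}
Let $\mathbb Q_\phi$ be the corresponding exponential tilt of the conditional law given $z$. Under $\mathbb Q_\phi$ the $G_i$ are independent, with means $(\1-\phi(z_i))^{-1}/n$, and their entries have variances $O(1/(na))$.

For a nonnegative matrix measure $\Pi$, put $\Lambda(\Pi)=\K(\mu_*|\Pi)+\tr\Pi(K)-p$. Then
\begin{equation}\label{dual}
\Lambda(\Pi)\le\sup_\phi\Big(\int\tr(\phi\,d\Pi)+\int\log\det(\1-\phi)\,d\mu_*\Big).
\end{equation}
Indeed, write $\Pi=h\mu_*+\Pi_s$. Take $\1-\phi=\ep\1$ on a $\mu_*$-null set carrying $\Pi_s$, and $\1-\phi=(h+\ep\1)^{-1}+\ep\1$ elsewhere. The bracket is then at least $(1-\ep)\tr\Pi(K)-p-\int\log\det(h+\ep\1)\,d\mu_*$. Approximate this $\phi$ by continuous functions with the same bounds, and let $\ep\downarrow0$.

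We shall prove the LDP for $\Pi_n$ with rate $\Lambda+\Phi$. Exponential tightness follows from \eqref{laplace} with $\phi=\1/2$. By \cite[Theorem 4.1.11]{DZ}, it is enough to prove matching bounds for small neighbourhoods of each $\Pi$.

\emph{Step 2: the upper bound.} Fix $\Pi$, $\phi$, $\ep>0$, and a $k$-tuple $\lambda$ allowed in the definition of $\Phi(\Pi)$. Take $r$ so small that the discs of radius $r$ around distinct points of $\lambda$ are disjoint. There are $\eta>0$ and a neighbourhood $\U$ of $\Pi$ such that every $\Pi'\in\U$ has two properties:
\begin{itemize}
\item $\int\tr(\phi\,d\Pi')\ge\int\tr(\phi\,d\Pi)-\ep$;
\item $\Pi'(B(\lambda_j,r))$ has at least $\rk_\Pi(\lambda_j)$ eigenvalues $\ge\eta$, for each $j$.
\end{itemize}
Let $\mathsf N$ count the $k$-tuples of distinct indices with $z_{i_j}\in B(\lambda_j,r)$ for all $j$. Uniformly in $z$,
\[
\mathbb Q_\phi(\Pi_n\in\U)\le e^{o(a)}\,\mathsf N/n^k .
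\]
For $p>1$ this holds because each $G_i$ has rank one, so that $\Pi_n\in\U$ forces $\mathsf N\ge1$, and because $n^k=e^{o(a)}$. For $p=1$ it is Markov's inequality for $\prod_j\Pi_n(B(\lambda_j,r))$, whose mean is $O(\mathsf N/n^k)$. Undoing the tilt gives
\[
\PP(\Pi_n\in\U)\le e^{o(a)}\,\E\Big[\frac{\mathsf N}{n^k}\exp\Big(-a\Big(\int\tr(\phi\,d\Pi)-\ep+\int\log\det(\1-\phi)\,dL_n\Big)\Big)\Big].
\]
We have $\mathsf N\le n^k$ and $\E\,\mathsf N\le n^kP_n(\lambda,r)$. By (a), we may replace $L_n$ by $\mu_*$ at the cost of a factor $e^{a\ep}$ and a superexponentially small term. Let $\ep,r\downarrow0$ and optimize over $\phi$ and $\lambda$. By \eqref{dual},
\[
\inf_{\U\ni\Pi}\limsup_n a^{-1}\log\PP(\Pi_n\in\U)\le-\Lambda(\Pi)-\Phi(\Pi).
\]

\emph{Step 3: reduction of the lower bound.} It suffices to consider
\begin{equation}\label{simple}
\Pi=h\mu_*+\sum_{j=1}^kx_j\delta_{\lambda_j},
\end{equation}
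where $h>0$ is continuous, the $x_j\ge0$ have rank one, and each $\lambda_j$ lies outside $S$ and occurs exactly $\rk_\Pi(\lambda_j)$ times. To see this, we approximate a general $\Pi$ by such measures $\Pi'$, with $\limsup\Lambda(\Pi')\le\Lambda(\Pi)$ and $\Phi(\Pi')\le\Phi(\Pi)$.

The singular part of $\Pi|_S$ is a weak limit of measures $h'\mu_*$ with $h'\ge0$, since $S=\supp\mu_*$. Adding $h'+\ep\1$ to the density decreases $\K$. The resulting density can be approximated in $L^1(\mu_*)$ by continuous functions $\ge\ep\1$, and $\log\det$ is Lipschitz on such matrices.

Outside $S$, restrict $\Pi$ to a large compact set. Cover this set by finitely many small discs $B(\zeta,r_\zeta)$ centred in it, with $\rank\Pi(B(\zeta,r_\zeta))=\rk_\Pi(\zeta)$. Make the cover disjoint, and move the mass of each piece to the corresponding centre. Then $\rk_{\Pi'}\le\rk_\Pi$ outside $S$, as required.

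\emph{Step 4: the lower bound.} Let $\Pi$ be as in \eqref{simple} with $\Phi(\lambda)<\infty$. Let $\U$ be a neighbourhood of $\Pi$ and $\ep>0$. Consider the event
\[
\Omega=\Big\{|z_j-\lambda_j|<r\text{ and }\|G_j-x_j\|<r\text{ for }j\le k,\quad\sum_{i>k}G_i\delta_{z_i}\in\U_0\Big\},
\]
where $\U_0$ is a neighbourhood of $h\mu_*$. If $r$ and $\U_0$ are small, $\Omega$ implies $\Pi_n\in\U$.

Tilt the $G_i$ with $i>k$ by $\phi=\1-h^{-1}$. By Chebyshev's inequality, the last condition in $\Omega$ has tilted probability tending to $1$, uniformly for $L_n$ close enough to $\mu_*$. For such $L_n$, small $\U_0$ and large $n$, its conditional probability is therefore at least $e^{-a(\Lambda(h\mu_*)+\ep)}$. By (a) and (b), the event that $L_n$ is this close to $\mu_*$ and $|z_j-\lambda_j|<r$ for $j\le k$ has probability at least $e^{-a\Phi(\lambda)-o(a)}$.

For $p>1$, the Gaussian density gives $\PP(\|G_j-x_j\|<r)\ge e^{-a\tr x_j-o(a)}$. For $p=1$, the density of $G_j$ is
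\[
\frac1n\,\frac{a^{1+\beta/2}}{\Gamma(1+\beta/2)}\,x^{\beta/2-1}e^{-ax}.
\]
The second fraction is at least $1$ for large $n$, and $\beta=o(a)$. Hence $\PP(|G_j-x_j|<r)\ge n^{-1}e^{-ax_j-o(a)}$.

For $p=1$ the factor $n^{-k}$ is recovered by relabelling. If $r$ and $\U_0$ are small, then on $\Omega$ the index $j$ is the only $i$ with $z_i\in B(\lambda_j,r)$ and $G_i>x_j-r$. So the $n!/(n-k)!$ events obtained by choosing other distinguished indices are disjoint, and they all have the same probability.

In both cases,
\[
\liminf_na^{-1}\log\PP(\Pi_n\in\U)\ge-\Lambda(h\mu_*)-\sum_j\tr x_j-\Phi(\lambda)\ge-\Lambda(\Pi)-\Phi(\Pi).
\]

\emph{Step 5: normalization.} The normalizing map is continuous on $\{\Pi(K)>0\}$. This set has probability one for $n\ge p$ and contains every $\Pi$ of finite rate. For $\Sigma\in\mathcal M_{p,1}(K)$ and $M>0$, the rate of $M^{1/2}\Sigma M^{1/2}$ is
\[
\K(\mu_*|\Sigma)+\Phi(\Sigma)+(\tr M-\log\det M-p).
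\]
The last bracket has minimum $0$, so the contraction principle finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{iff} and of its matrix version}

Parametrize the arcs $I\subset\T$ by their initial angle $\theta\in[0,2\pi)$ and their length $l\in(0,\pi)$. For a signed measure $\sigma$ put $|\sigma|_*^2=\iint\sigma(I)^2d\theta\,dl$. If $\sigma(\T)=0$, this is a constant multiple of $\sum_{k\ge1}|\hat\sigma(k)|^2/k^2$. Hence $|\cdot|_*$ metrizes $\mathcal M_1(\T)$.

\begin{lem}\label{concentration}
For every log-gas on $\T$ and every $\beta>0$,
\[
\E\exp\Big(\frac{\beta n^2}{16}\,|L_n-\E L_n|_*^2\Big)\le4^ne^{\pi^2\beta/8}.
\]
\end{lem}

\begin{proof}
Let $\varpi(dI)=d\theta\,dl/(4\sin^2(l/2))$. If two points are at angular distance $u\le\pi$, the arcs containing both have $\varpi$-measure
\[
\int_u^\pi\frac{l-u}{4\sin^2(l/2)}\,dl=-\log\sin\frac u2 .
\]
Writing $N_z(I)$ for the number of particles in $I$, we get
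\[
\log|\Delta(z)|=\binom n2\log2-\int\binom{N_z(I)}2\varpi(dI).
\]
Let $z'$ be an independent copy of $z$. Sort the $2n$ points of $z$ and $z'$ around the circle, and deal them alternately into two $n$-tuples $y$ and $y'$. For every arc, $N_y+N_{y'}=N_z+N_{z'}$ and $|N_y-N_{y'}|\le1$. It follows that
\[
|\Delta(y)\Delta(y')|=e^{D}\,|\Delta(z)\Delta(z')|,\qquad
D=\int\Big\lfloor\frac{(N_z(I)-N_{z'}(I))^2}4\Big\rfloor\varpi(dI).
\]
Bound $|\Delta(y)\Delta(y')|^\beta$ by the sum of the same expression over all $\binom{2n}n$ splittings of the $2n$ coordinates. All terms have the same integral against $\tau_n^{\otimes2n}$. Therefore $\E e^{\beta D}\le\binom{2n}n\le4^n$.

Finally, $\varpi\ge d\theta\,dl/4$, and $\lfloor j^2/4\rfloor\ge(j^2-1)/4$ for integers $j$. So $16D\ge n^2|L_n-L_n'|_*^2-2\pi^2$. Jensen's inequality in $z'$ gives the claim.
\end{proof}

The law of $z_1$ is $\E L_n$. Since $\beta n^2=2na$ and $a\to\infty$, the lemma shows that condition 1 implies (a). Conditions 1 and 2 thus give the LDP, by Proposition \ref{transfer}.

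From any subsequence we can extract a further one along which $\E L_n$ converges, and along which $a^{-1}\log\PP((z_1,\dots,z_k)\in O)$ converges in $[-\infty,0]$ for every $k$ and every $O$ in a countable base of $\T^k$. Both conditions hold along this subsequence.

Conversely, suppose that the full sequence satisfies an LDP with rate $\mathcal I$. Along each subsequence just constructed, $\mathcal I$ equals \eqref{genrate}, by uniqueness of the rate function. The only zero of \eqref{genrate} is $\mu_*\1$. So $\mu_*$ does not depend on the subsequence, which gives condition 1.

Given $\lambda$, add to $\mu_*\1$ atoms at the points of $\lambda$, with ranks equal to their multiplicities, and normalize. The resulting $\Sigma$ has finite entropy, and
\[
\Phi(\lambda)=\Phi(\Sigma)=\mathcal I(\Sigma)-\K(\mu_*|\Sigma),
\]
because deleting points from a tuple does not increase its cost. So $\Phi(\lambda)$ does not depend on the subsequence either. If the first limit in \eqref{cost} were smaller than $-\Phi(\lambda)$, a subsequence realizing the lower limit for one small $r$ would contradict this. If the second limit were larger, we could choose $r_j\downarrow0$ and $n_j\to\infty$ with $\inf_ja_{n_j}^{-1}\log P_{n_j}(\lambda,r_j)>-\Phi(\lambda)$, and $(n_j)$ would contradict it. This gives condition 2. \qed

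\subsection{Proof of Theorem \ref{borel} and of its matrix version}

We keep the normalization of Section \ref{pfequil} and write $U=U^{\mu_\V}$. We must verify (a) and (b) with $\mu_*=\mu_\V$ and $\Phi(\lambda)=\sum_j\F_\V(\lambda_j)$.

Fix $k\ge0$ and let $N=n-k$. On $K^N$ define
\[
L=\frac1n\sum_{i\le N}\delta_{z_i},\qquad W=\frac1{n^2}\sum_{i\ne j}g(z_i,z_j),\qquad \mathcal H=W+\int\V\,dL .
\]
Let $Z_N=\int e^{-na\mathcal H}d\tau^{\otimes N}$, and let $\PP_N$ be the associated probability measure. For $k=0$ this is the log-gas. We shall use the usual truncation inequality
\begin{equation}\label{trunc}
W\ge\iint\min(g,M)\,dL\,dL-M/n\qquad(M>0).
\end{equation}
It shows that $\liminf W\ge\|\nu\|^2$ along any sequence of configurations with $L\to\nu$.

\begin{lem}\label{free}
We have $0<Z_N<\infty$ and $(na)^{-1}\log Z_N\to-e_\V$. For every neighbourhood $\U$ of $\mu_\V$ among the subprobability measures,
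\[
\limsup_n\,(na)^{-1}\log\PP_N(L\notin\U)<0 .
\]
\end{lem}

\begin{proof}
For $\nu=\rho\tau\in\mathcal A$, Jensen's inequality gives
\[
\log Z_N\ge-na\int\mathcal H\,d\nu^{\otimes N}-N\log\sup\rho .
\]
Since $a\to\infty$, we get $\liminf(na)^{-1}\log Z_N\ge-e_\V$.

Let $F$ be a closed set of subprobability measures, and let $F_1=F\cap\mathcal M_1(K)$. If $\V$ is regular, \eqref{trunc} and compactness give $\liminf_n\inf_{L\in F}\mathcal H\ge\min_{F_1}\mathcal E_\V$. This minimum is at least $e_\V$, and it is strictly larger if $\mu_\V\notin F$. The lemma follows in this case.

Now let $(\beta_n)$ be bounded. Fix $\kappa\in(0,1/2)$ with $\kappa\sup_n\beta_n\le b$. By (P2), write $\mu_\V=\mu'+\kappa\sigma$ with $\mu',\sigma\ge0$, $U^{\mu'}$ continuous and $\|\sigma\|\le1$. Let $\ep(z)$ be the largest $\ep\in\{2^{-j}:j\ge2\}$ such that
\[
\int\log^+\frac\ep{|z-\zeta|}\,d\sigma(\zeta)\le1 ,
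\]
and $0$ if there is none. By \eqref{small} and Markov's inequality, $\tau(\ep(z)<2^{-j})=O(2^{-jb})$. So $\ep(z)>0$ a.e., and
\begin{equation}\label{radius}
C_\kappa:=\int\ep(z)^{-b/2}d\tau(z)<\infty .
\end{equation}
Let $\omega_i$ be the uniform law on the circle of centre $z_i$ and radius $\ep(z_i)$. Its potential at $\zeta$ is $g(z_i,\zeta)-\log^+(\ep(z_i)/|z_i-\zeta|)$. Hence
\[
\langle\omega_i,\omega_j\rangle\le g(z_i,z_j),\qquad
\|\omega_i\|^2=-\log\ep(z_i),\qquad
\langle\omega_i,\sigma\rangle\ge U^\sigma(z_i)-1 .
\]
Expanding $\|n^{-1}\sum_i\omega_i-\sigma\|^2\ge0$ gives
\[
W-2\int U^\sigma dL\ge-3+\frac1{n^2}\sum_i\log\ep(z_i).
\]
Since $\V\ge c_\V-2U$ a.e., we obtain, for almost every configuration,
\[
\mathcal H\ge\frac Nnc_\V+\Big[(1-\kappa)W-2\int U^{\mu'}dL\Big]-3\kappa+\frac\kappa{n^2}\sum_i\log\ep(z_i).
\]
The last term contributes the factor $\prod_i\ep(z_i)^{-\kappa\beta/2}$ to $e^{-na\mathcal H}$. By \eqref{radius}, its integral is at most $C_\kappa^N=e^{o(na)}$. The bracket is bounded below, so $Z_N<\infty$ for every $N\le n$; the case $N=1$ says that $\tau_n$ is finite.

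By \eqref{trunc} and compactness, the lower limit of the infimum of the bracket over $\{L\in F\}$ is at least the infimum over $\nu\in F_1$ of $(1-\kappa)\|\nu\|^2-2\langle\mu',\nu\rangle$. Only measures of finite energy matter here. For them, $\mu'\le\mu_\V$ gives
\[
(1-\kappa)\|\nu\|^2-2\langle\mu',\nu\rangle\ge(1-2\kappa)\|\nu-\mu_\V\|^2-(1+2\kappa)\|\mu_\V\|^2 .
\]
Let $n\to\infty$ and then $\kappa\downarrow0$. Since $c_\V-\|\mu_\V\|^2=e_\V$, we find
\[
\limsup_n\frac1{na}\log\int_{\{L\in F\}}e^{-na\mathcal H}d\tau^{\otimes N}\le-e_\V-\inf_{\nu\in F_1}\|\nu-\mu_\V\|^2 .
\]
By (P1), the infimum is positive if $\mu_\V\notin F$. This proves both claims.
\end{proof}

The next lemma replaces the control condition.

\begin{lem}\label{ratio}
We have $\liminf_na^{-1}\log(Z_{N-1}/Z_N)\ge c_\V$.
\end{lem}

\begin{proof}
Let $X_i=\V(z_i)+\frac2n\sum_{j\ne i}g(z_i,z_j)$. Multiplying the density by $e^{aX_1}$ removes the first particle, so
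\[
\E_Ne^{aX_1}\le Z_{N-1}/Z_N .
\]
Lemma \ref{free}, applied to both $(\beta_n)$ and $(2\beta_n)$, gives
\[
\E_Ne^{-na\mathcal H}=e^{-na(e_\V+o(1))}.
\]
In particular, $X_i^+$ and $\mathcal H^-$ are integrable. Since $n^{-1}\sum_iX_i=\mathcal H+W$ and $W\ge0$, all of $X_i$, $\mathcal H$ and $W$ are integrable.

Jensen's inequality gives $\liminf\E_N\mathcal H\ge e_\V$. Since $L\to\mu_\V$ in probability, \eqref{trunc} gives $\liminf\E_NW\ge\|\mu_\V\|^2$. By Jensen's inequality again and exchangeability,
\[
\frac1a\log\frac{Z_{N-1}}{Z_N}\ge\E_NX_1=\frac nN\,\E_N(\mathcal H+W)\ge c_\V-o(1).\qedhere
\]
\end{proof}

Assumption (a) follows from Lemma \ref{free}. For (b), let $B=B_1\times\dots\times B_k$ be a product of discs, and put $j(B)=\sum_l\essinf_{B_l}\J_\V$. Then
\begin{equation}\label{marginal}
\PP_n\big((z_1,\dots,z_k)\in B\big)=\frac{Z_{n-k}}{Z_n}\,Q_n(B),
\end{equation}
where
\[
Q_n(B)=\E_{n-k}\int_B\exp\Big(-a\sum_l(\V+2U^L)(\zeta_l)-\frac an\sum_{l\ne l'}g(\zeta_l,\zeta_{l'})\Big)d\tau^{\otimes k}(\zeta).
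\]
If $j(B)=\infty$, this vanishes. Otherwise, take $\nu_l\in\mathcal A$ carried by $B_l$, and apply Jensen's inequality under $\PP_{n-k}\otimes\nu_1\otimes\dots\otimes\nu_k$. Since $U^{\nu_l}$ is continuous,
\[
\E_{n-k}\int U^Ld\nu_l=\E_{n-k}\int U^{\nu_l}dL\longrightarrow\int U\,d\nu_l .
\]
Optimizing over the $\nu_l$ gives
\begin{equation}\label{Qlow}
\liminf_na^{-1}\log Q_n(B)\ge-kc_\V-j(B).
\end{equation}
If every disc contains $K$, then $j(B)=0$ and \eqref{marginal} equals $1$. Together with Lemma \ref{ratio}, this proves
\begin{equation}\label{Zlimit}
a^{-1}\log(Z_{n-k}/Z_n)\longrightarrow kc_\V .
\end{equation}

Now suppose that the closed discs avoid $\supp\mu_\V$. Choose $M$ with $g\le M$ on each $B_l\times\supp\mu_\V$, and let $\ep>0$. Since $\min(g,M)$ is continuous, we have $U^L\ge U-\ep$ on every $B_l\cap K$ when $L$ lies in a suitable neighbourhood $\U$ of $\mu_\V$. For every $L$ we have $U^L\ge0\ge U-M$ there. Hence
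\[
Q_n(B)\le e^{-a(kc_\V+j(B))}\Big(e^{2k\ep a}+e^{2kMa}\,\PP_{n-k}(L\notin\U)\Big).
\]
By Lemma \ref{free}, \eqref{Qlow} and \eqref{Zlimit}, we get $a^{-1}\log\PP_n((z_1,\dots,z_k)\in B)\to-j(B)$. Shrinking the discs gives $\Phi(\lambda)=\sum_l\F_\V(\lambda_l)$, with repetitions allowed. Since $\F_\V=0$ on $\supp\mu_\V$, Proposition \ref{transfer} yields Theorem \ref{borel} and completes the proof of Theorem \ref{matrixldp}. \qed

\subsection{Proof of Proposition \ref{sharp}}

Let $I$ be a closed quarter of $\T$, let $C\ge1$, and let $n$ be large. Divide $I$ into $n$ equal arcs. Let $A(I,n,C)$ be the union of the $n$ arcs of $\tau$-measure $e^{-Cn}$ centred at their midpoints. With one particle in each of these small arcs, taken in order, we have $|z_i-z_j|\ge|i-j|/(2n)$, so $|\Delta|\ge e^{-2n^2}$. Thus
\begin{equation}\label{comb}
\int_{A(I,n,C)^n}|\Delta|^\beta d\tau^{\otimes n}\ge e^{-(2\beta+C)n^2},\qquad\text{while }|\Delta|\le e^{n^2}\text{ on }\T^n .
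\end{equation}

\emph{Part 1.} Let $I_j$ alternate between two disjoint quarters, and put $A_j=A(I_j,n_j,1)$. Choose $n_j$ increasing so fast that $e^{n_{j-1}j^2}\tau(A_j)\le2^{-j}$. Set $\V(z)=-\max\{j^2:z\in A_j\}$, and $\V(z)=0$ if this set is empty or infinite. For $n=n_j$,
\[
\int e^{-n\V}d\tau\le2e^{nj^2},\qquad\int_{\T\setminus I_j}e^{-n\V}d\tau\le2e^{n(j-1)^2}.
\]
In particular, $e^{-n\V}$ is integrable for all $n$. By \eqref{comb}, for $n=n_j$ the probability that at least $n/4$ particles lie outside $I_j$ is at most $4^n\exp(n^2(7-(2j-1)/4))$. This tends to $0$, so the law of $z_1$ does not converge. By Theorem \ref{iff} there is no LDP.

\emph{Part 2.} Fix $I$ and a small $\delta>0$. Choose large $n_j$ with $\sum_j\beta_{n_j}^{-1/2}\le\delta$. Put $A_j=A(I,n_j,\beta_{n_j})$, $A=\bigcup_jA_j$ and $\V=-40\cdot1_A$. For $n=n_j$, \eqref{comb} bounds the probability that at least $n/4$ particles lie outside $I$ by $e^{-\beta n^2}$. Hence $\limsup_n\E L_n(I)\ge3/4$.

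We now use the kernel $\log(4/|z-\zeta|)$, which corresponds to the normalization of Section \ref{pfequil}. The uniform law $\sigma_j$ on $A_j$ has potential at least $\beta_{n_j}/2$ on $A_j$, and $\|\sigma_j\|^2\le c\beta_{n_j}$ with an absolute constant $c$. By the Cauchy-Schwarz inequality, $\nu(A)\le2\sqrt c\,\delta\|\nu\|$ for all $\nu\in\mathcal A$. Also, $\|\nu\|^2=\|\tau\|^2+\|\nu-\tau\|^2$ and $e_\V\le\|\tau\|^2$. Passing to the limit along a minimizing sequence gives
\[
\|\mu_\V-\tau\|^2\le80\sqrt c\,\delta\,\|\mu_\V\| .
\]
For small $\delta$ we therefore have $\mu_\V(I)<1/2$. So $\E L_n$ does not converge to $\mu_\V$. By Theorem \ref{iff}, there is no LDP whose rate vanishes at $\mu_\V$. \qed

\subsection{Proof of Theorems \ref{sumrule} and \ref{matrixsum} and of Corollary \ref{gem}}

\emph{Step 1: the function $H_d$.} If $M+M^\dagger>0$ and $C$ is invertible, then
\begin{equation}\label{trlog}
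\tr\log(CMC^\dagger)=\tr\log M+\log\det(CC^\dagger).
\end{equation}
Indeed, the difference is continuous in $C$ on the connected group $GL_p(\mathbb C)$, takes values in $2\pi i\mathbb Z$, and vanishes at $C=\1$.

For a strict contraction $\gamma$, put $D=(\1-\gamma^\dagger)^{-1}(\1-\gamma^\dagger\gamma)^{1/2}$ and $Y=DD^\dagger$. The Hermitian part of $2(\1-\gamma^\dagger)^{-1}$ is $\1+Y$, so
\[
2(\1-\gamma^\dagger)^{-1}=(\1+Y)^{1/2}(\1+iX)(\1+Y)^{1/2}
\]
with $X$ Hermitian. The map $\gamma\mapsto(Y,X)$ is a diffeomorphism onto $\{Y>0,\ X=X^\dagger\}$. By \eqref{trlog},
\begin{align}
\ell_d(\gamma)&=-\log\det Y-2\Re\big((1+d)\tr\log(\1-\gamma^\dagger)\big)\label{ell}\\
&=\tr\big[2(1+\Re d)\log(\1+Y)-\log Y\big]\notag\\
&\qquad+\tr\big[(1+\Re d)\log(\1+X^2)-2\Im d\,\arctan X\big]+\text{const}.\label{chart}
\end{align}
For $\Re d>-1/2$, each of the two scalar functions in brackets tends to infinity at both ends of its domain and has a unique minimum, which is nondegenerate. The minima are at $1/(1+2\Re d)$ and $\Im d/(1+\Re d)$, which corresponds to $\gamma=\gamma_d\1$. Hence $H_d\ge0$ has compact level sets in the open ball and vanishes only at $\gamma_d\1$. Moreover, $\sum H_d(\gamma_k)<\infty$ if and only if $\sum\|\gamma_k-\gamma_d\1\|^2<\infty$. For $\Re d\le-1/2$ the first scalar function is strictly decreasing, so there is no minimum.

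\emph{Step 2: a recursion.} Let $\Sigma_k$ be the measure with Schur function $\hat f_k=f_ku_k^\dagger$, and write $\eta=\gamma_k^\dagger=\hat f_k(0)$. For unitary $u$ we have $T_\alpha(f)=T_{\alpha u^\dagger}(fu^\dagger)u$. Therefore
\[
z\hat f_{k+1}=T_\eta(\hat f_k)\,T_\eta(\1)^{-1}.
\]
So $\Sigma_k$ has deformed coefficients $\gamma_k,\gamma_{k+1},\dots$. Put $\rho=(\1-\eta\eta^\dagger)^{1/2}$. The identity $T_\eta(f)=-\eta+\rho(\1-f\eta^\dagger)^{-1}f(\1-\eta^\dagger\eta)^{1/2}$ gives
\[
\1-z\hat f_{k+1}=\rho\,(\1-\hat f_k\eta^\dagger)^{-1}(\1-\hat f_k)(\1-\eta)^{-1}\rho .
\]
Invert both sides and subtract their values at $z=0$. With $D_k$ and $Y_k$ associated with $\gamma_k$ as in Step 1, we get
\[
(\1-\hat f_k)^{-1}-(\1-\eta)^{-1}=D_k\big[(\1-z\hat f_{k+1})^{-1}-\1\big]D_k^\dagger .
\]
Introduce
\[
\Theta_k(z)=\int\frac{\zeta-1}{\zeta-z}\,d\Sigma_k(\zeta)=(\1-\hat f_k)(\1-z\hat f_k)^{-1},\qquad A_k=\Sigma_k(\{1\}).
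\]
Then $\Theta_k(0)=\1-\gamma_k^\dagger$, and $\Theta_k(z)\to\1-A_k>0$ as $z\uparrow1$. The recursion becomes
\begin{equation}\label{rec}
\Theta_k(z)^{-1}=(1-z)\Theta_k(0)^{-1}+z(\1+Y_k)-zD_k\Theta_{k+1}(z)D_k^\dagger .
\end{equation}
The matrix $\1+Y_k$ is the Hermitian part of $2\Theta_k(0)^{-1}$. Letting $z\uparrow1$ gives
\begin{equation}\label{atoms}
(\1-A_k)^{-1}=\1+D_kA_{k+1}D_k^\dagger .
\end{equation}

\emph{Step 3: the reference measure.} Put $s=\Re d/(1+\Re d)$ and $t=\Im d/(1+\Re d)$. Let $\mu$ be the scalar measure with $\gamma_k\equiv\gamma_d$. Use the variable $x=i(1+z)/(1-z)$, which equals $-\cot(\theta/2)$ on $\T$. Let $m(x)=\int(x'-x)^{-1}d\tilde\mu(x')$, where $\tilde\mu$ is the image on $\mathbb R$ of $\mu|_{\T\setminus\{1\}}$. Then $\Theta_k=-(x+i)m$, $\Theta_k(0)^{-1}=(1+it)/(1+s)$ and $Y_k=(1-s)/(1+s)$. Equation \eqref{rec} reads
\[
(1-s)(1+x^2)m^2+2(x-t)m+1+s=0 .
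\]
Hence
\begin{equation}\label{stieltjes}
m(x)=\frac{\sqrt{R(x)}-(x-t)}{(1-s)(1+x^2)},\qquad
R(x)=(x-t)^2-(1-s^2)(1+x^2)=\frac{(1-s)^2R_d(\theta)}{\sin^2(\theta/2)} .
\end{equation}
The zeros of $R$ are real and simple. Since $\Im m>0$ in the upper half-plane, the boundary values of $\sqrt R$ are positive imaginary on the interval $\{R<0\}$, positive to its right and negative to its left. Stieltjes inversion gives the density in \eqref{hp}. The behaviour at infinity gives $\tilde\mu(\mathbb R)=(1-|s|)/(1-s)$, and the remaining mass sits at $1$. Thus $\mu=\HP_d$.

\emph{Step 4: the case $\Re d\ge0$.} This step follows the scheme of \cite{GNR}. Let $\V_d(z)=-2\Re(\bar d\log(1-z))$, extended to $z=1$ by its lower limit, so that (T1) holds. Up to a constant, $\V_d+2U^{\HP_d}$ equals
\[
\frac{\log(1+x^2)-2t\arctan x}{1-s}-2\int\log|x-x'|\,d\tilde\mu(x').
\]
By \eqref{stieltjes}, its derivative in $x$ is $2\Re\sqrt{R(x)}/((1-s)(1+x^2))$. On $\T\setminus\{1\}$ the function is therefore $\F_d$ plus a constant. These are the Euler-Lagrange conditions, so $\mu_{\V_d}=\HP_d$. Moreover $\F_{\V_d}=\F_d$ on all of $\T$: the point $1$ lies in the support if $\Re d=0$, and $\V_d(1)=\infty$ if $\Re d>0$. By Theorem \ref{matrixldp}, the left side $\mathcal I_d(\Sigma)$ of \eqref{msum} is the rate function of $\Sigma\sn$ for this potential.

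Let $n$ run through the multiples of $p$. By \cite[Theorem 3.2]{BNR} for $p=1$ and \cite[Theorem 6.5]{GNR} for $p>1$, both stated for a complex parameter, the deformed coefficients of $\Sigma\sn$ are independent. For $k\le n/p-2$, the $k$-th one has density proportional to
\[
\det(\1-\gamma\gamma^\dagger)^{n-(k+2)p}\exp\big(2n\Re(\bar d\tr\log(\1-\gamma))\big).
\]
This is $e^{-(n-(k+2)p)\ell_d}$ times a fixed bounded, positive, continuous function on the open ball. By Step 1 and Laplace's method, $(\gamma_0,\dots,\gamma_{k-1})$ satisfies the LDP with good rate $\sum_{j<k}H_d(\gamma_j)$. Contract both LDPs to the first $k$ moments. For nontrivial $\Sigma$, uniqueness of the rate function gives
\[
\sum_{j<k}H_d(\gamma_j)=\inf\{\mathcal I_d(\Sigma'):\Sigma'\text{ has the same first $k$ moments as }\Sigma\}.
\]
By lower semicontinuity, the right side tends to $\mathcal I_d(\Sigma)$. This proves \eqref{msum} for $\Re d\ge0$.

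\emph{Step 5: the case $-1/2<\Re d<0$.} Put $q=1+2\Re d\in(0,1)$ and $d'=-\bar d/q$. Then $\Re d'>0$, $q(1+d')=1+d$ and $R_d=q^2R_{d'}$. So $\HP_d=q\HP_{d'}+(1-q)\delta_1$, and $\F_d=q\F_{d'}$ on $\T\setminus\{1\}$. Remove the atom of $\Sigma$ by setting
\[
\Sigma'=(\1-A_0)^{-1/2}(\Sigma-A_0\delta_1)(\1-A_0)^{-1/2}.
\]
This measure is nontrivial, and primes will refer to it. Define
\[
\chi(A)=-(1-q)\log\det\frac A{1-q}-q\log\det\frac{\1-A}q\ \in[0,\infty].
\]
The left sides of \eqref{msum} for $(\Sigma,d)$ and $(\Sigma',d')$ are related by
\begin{equation}\label{spectral}
\mathcal I_d(\Sigma)=q\,\mathcal I_{d'}(\Sigma')+\chi(A_0).
\end{equation}
The point $1$ causes no discrepancy in the outlier sums. It belongs to $\supp\Sigma'$ only if it is an accumulation point of the support, and then both sums are infinite.

We next compare the right sides. We claim that $\Theta_k=C_k\Theta_k'C_k^\dagger$, where
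\[
C_0=(\1-A_0)^{1/2},\qquad C_{k+1}=D_k^{-1}(C_k^\dagger)^{-1}D_k' .
\]
For $k=0$ this holds because $\Theta_0$ does not see the atom at $1$. Suppose that it holds for $k$. Then $\Theta_k(z)^{-1}$, $\Theta_k(0)^{-1}$ and $\1+Y_k$ are obtained from their primed versions by the map $M\mapsto(C_k^\dagger)^{-1}MC_k^{-1}$. By \eqref{rec}, so is $D_k\Theta_{k+1}D_k^\dagger$, which proves the claim.

By \eqref{atoms}, $A_k'=0$ for all $k$, so $C_kC_k^\dagger=\1-A_k$. Using \eqref{trlog} and \eqref{atoms}, we obtain
\begin{align*}
\tr\log\Theta_k(0)&=\tr\log\Theta_k'(0)+\log\det(\1-A_k),\\
\det Y_k'&=\det Y_k\,\det(\1-A_k)\det(\1-A_{k+1}),\\
\det A_k&=\det Y_k\,\det(\1-A_k)\det A_{k+1}.
\end{align*}
If $A_0$ is invertible, so are all the $A_k$, and substitution in \eqref{ell} gives
\[
\ell_d(\gamma_k)-q\,\ell_{d'}(\gamma_k')=\chi(A_k)-\chi(A_{k+1}).
\]
Taking $\Sigma=\HP_d\1$ shows that $\ell_d(\gamma_d\1)=q\,\ell_{d'}(\gamma_{d'}\1)$. Therefore
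\begin{equation}\label{telescope}
\sum_{k<l}H_d(\gamma_k)+\chi(A_l)=q\sum_{k<l}H_{d'}(\gamma_k')+\chi(A_0).
\end{equation}
By Step 4 and \eqref{spectral}, the right side tends to $\mathcal I_d(\Sigma)$ as $l\to\infty$. Thus $\sum H_d(\gamma_k)\le\mathcal I_d(\Sigma)$. This inequality also holds when $A_0$ is singular, since then $\mathcal I_d(\Sigma)=\infty$.

It remains to prove equality when $\sum H_d(\gamma_k)<\infty$. In that case $\gamma_k\to\gamma_d\1$, so $D_k^{-1}$ tends to a scalar of modulus $\sqrt q<1$. Whenever $A_{k+1}$ is invertible, \eqref{atoms} says that
\begin{equation}\label{back}
A_k^{-1}=\1+(D_k^\dagger)^{-1}A_{k+1}^{-1}D_k^{-1}.
\end{equation}
Replace all coefficients of index at least $l$ by $\gamma_d\1$. For the modified sequence, $A_l=(1-q)\1$ by Step 3. Iterating \eqref{back} backwards shows that its atoms satisfy $A_k\ge c\1$, with $c>0$ independent of $k$ and $l$. As $l\to\infty$, the modified measures converge weakly to $\Sigma_k$. Since $\{1\}$ is closed, the true atoms also satisfy $A_k\ge c\1$.

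So \eqref{back} applies to them, and $\limsup_k\|A_k^{-1}-(1-q)^{-1}\1\|$ is finite and at most $q$ times itself. Hence $A_k\to(1-q)\1$ and $\chi(A_k)\to0$. Now \eqref{telescope} gives \eqref{msum}. This proves Theorem \ref{matrixsum}, and with $p=1$ also Theorem \ref{sumrule}.

\emph{Step 6: the corollary.} The entropy $\K(\HP_d|\mu)$ is finite exactly when condition 1 holds and, if $\Re d<0$, $\mu(\{1\})>0$. An endpoint $\theta_\pm$ inside $(0,2\pi)$ is a simple zero of $R_d$, so $\F_d$ vanishes there to order $3/2$. Away from $[\theta_-,\theta_+]$, the function $\theta\mapsto\F_d(e^{i\theta})$ on $(0,2\pi)$ is finite and bounded below by a positive constant. The outlier sum is therefore finite exactly when condition 2 holds and, if $\Re d>0$, $\mu(\{1\})=0$. Together with Step 1, this proves Corollary \ref{gem}. \qed

\end{document}
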